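\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amsthm,amssymb,enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LIN}{LIN}
\DeclareMathOperator{\SIZE}{SIZE}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPTp}{\OPT_{\mathrm{par}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}

\title{An Approximation Scheme for the Competitive Ratio of Online Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online strip packing, rectangles of width and height at most 1 arrive one at a time and must be placed irrevocably in a strip of width 1, using as little height as possible. The published bounds on the optimal asymptotic competitive ratio $\rho^*$ of deterministic algorithms are $1.54278$ and $1.58889$. We show that $\rho^*$ can be computed to any precision, and for every $\epsilon>0$ we give a polynomial-time online algorithm with asymptotic ratio at most $\rho^*+\epsilon$. The algorithm rounds widths up to a fixed grid, stacks the items in containers, and places the containers according to one finite linear program. The main work is the matching lower bound: by using very different heights, an adversary can make every algorithm pay for this rounding. The bound does not use horizontal positions, so online-list scheduling of parallel jobs has the same optimal asymptotic ratio.
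\end{abstract}

\section{Introduction}

An instance of \emph{strip packing} is a list of rectangles, called \emph{items}, with widths and heights in $(0,1]$. They are to be placed without rotation or overlap in a strip of width 1, and the height of the packing is to be minimized. In the \emph{online} problem the items are revealed one by one, and every placement is final. The basic question, studied since the work of Baker and Schwarz \cite{BS83}, is how close to the optimum an online algorithm can stay on large instances.

It cannot stay arbitrarily close, which led Jansen, Klein, Kosche, and Ladewig \cite{JKKL17} to let items migrate. Their approximation scheme collects items in containers of equal height and solves a bin packing problem on the containers. Migration keeps the items approximately sorted by width across containers. We return to the model without migration, where this sorting is impossible. We show that a container algorithm is nevertheless optimal up to any $\epsilon>0$, and that the optimal ratio is computable.

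\paragraph{Preliminaries}
All algorithms are deterministic. We write $\SIZE(I)$ for the total area of an instance $I$ and $\OPT(I)$ for its optimal packing height. A \emph{schedule} assigns to each item only a half-open vertical interval in $[0,\infty)$ whose length is the height of the item. The items on any horizontal line must have total width at most 1. This is the problem of scheduling parallel jobs on processors that need not be adjacent. We denote its optimum by $\OPTp(I)$, so that $\SIZE(I)\le\OPTp(I)\le\OPT(I)$.

Let $A(I)$ be the height used by an online algorithm $A$. Its \emph{asymptotic ratio} is $\limsup_{\OPT(I)\to\infty}A(I)/\OPT(I)$, and $\rho^*$ is the infimum of this value over all online strip packing algorithms, efficient or not. We define $\rho^*_{\mathrm{par}}$ in the same way for schedules and $\OPTp$. In either problem, if $\rho$ exceeds the asymptotic ratio of $A$, there is a constant $\kappa$ with
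\begin{equation}\label{eq:comp}
A(I)\le\rho\OPT(I)+\kappa\qquad\text{for all } I .
\end{equation}
For small instances this follows by appending a bounded number of unit squares.

\subsection{Related Work}

\paragraph{Offline}
Linear grouping, due to Fernandez de la Vega and Lueker \cite{FL81}, rounds sizes to quantiles of the input. Kenyon and R\'emila \cite{KR00} built on it to obtain an asymptotic fully polynomial approximation scheme for strip packing.

\paragraph{Online}
The shelf algorithms of Baker and Schwarz \cite{BS83} reach asymptotic ratios arbitrarily close to $1.7$. Csirik and Woeginger \cite{CW97} showed that the best possible value for shelf algorithms is about $1.691$. Han, Iwama, Ye, and Zhang \cite{HIYZ07} introduced containers and used them to transfer the Super Harmonic bin packing algorithms to the strip. Together with the analysis of Seiden \cite{Sei02} this gives $\rho^*\le1.58889$. The later bin packing algorithms of Heydrich and van Stee \cite{HS16} and of Balogh et al.\ \cite{BBDEL18} use exact item sizes and lie outside this framework.

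Lower bounds for bin packing apply to strip packing. Van Vliet \cite{vV92} obtained one by linear programming, and the best published one is $1.54278$ \cite{BBDEL21}. The recent overview in \cite{BEMRV26} lists the same two bounds for $\rho^*$. The connection to parallel jobs was used by Hurink and Paulus \cite{HP07}.

\paragraph{Related results on the migration model}
In the model of Sanders, Sivadasan, and Skutella \cite{SSS09}, an arriving item allows the algorithm to move items of proportional total size. For strip packing, Jansen et al.\ \cite{JKKL17} reach asymptotic ratio $1+\epsilon$ with amortized migration polynomial in $1/\epsilon$, and they prove a lower bound of $4/3$ without amortization. Berndt et al.\ \cite{BDGJK19} reduce the amortized migration to $O(1/\epsilon)$.

\paragraph{Related results on approximating competitive ratios}
G\"unther, Maurer, Megow, and Wiese \cite{GMMW13} introduced \emph{competitive-ratio approximation schemes}, which compute online algorithms that are optimal up to any given error. Megow and Wiese \cite{MW13} gave one for makespan minimization. In these problems a slight change of the sizes changes the optimum only slightly. Packing problems lack this property, because the capacity is a hard constraint. The scheme of Chen, Ye, and Zhang \cite{CYZ15} for bin packing is formulated for integer sizes bounded by a given capacity. We are not aware of such a scheme for online strip packing.

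\paragraph{Our contribution}
We give a competitive-ratio approximation scheme for online strip packing, with no restriction on the widths.

\begin{theorem}\label{thm:main}
Given a rational $\epsilon>0$, one can compute a rational number $\hat\rho$ with
\[
\hat\rho\le\rho^*\le\hat\rho+\epsilon
\]
and an online strip packing algorithm with asymptotic ratio at most $\hat\rho+\epsilon$. The algorithm does not migrate items, and for fixed $\epsilon$ it runs in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:par}
It holds that $\rho^*_{\mathrm{par}}=\rho^*$.
\end{theorem}

Thus neither unlimited computation nor unlimited horizontal repacking improves the asymptotic ratio. Exact widths do not help either: our algorithm sees an item that is not narrow only through its height and the grid cell containing its width.

The number $\hat\rho$ is the value of an explicit linear program. Its size is a tower of exponentials of fixed height in $1/\epsilon$, so we obtain no new decimal digits of $\rho^*$. Our lower bound needs items of different heights and does not determine the optimal ratio of online bin packing.

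\subsection{Technical Contribution}

\paragraph{Containers}
We round widths up to multiples of $1/N$ and stack items of equal rounded width in containers, as in \cite{HIYZ07,JKKL17}. This rounding is not harmless. Items of widths $x$ and $1-x$ fit side by side, but for most $x$ their rounded copies do not. The optimum can therefore grow by a constant factor, however large $N$ is. We accept this loss and study a finite game in which the algorithm is charged the upper end of each grid cell and the optimum the lower end. A linear program solves this game. What remains is to show that no algorithm can avoid the loss.

\paragraph{Marked items}
Suppose that many flat items of width close to $x$ arrive. After each placement the adversary may decide that all later items of this kind will be slightly narrower, or that all will be slightly wider. Such binary searches are known from bin packing lower bounds \cite{BCKK04,BBDEL21}. We use the search to make a few \emph{marked} items wider than its limit $x^*$, one in each horizontal slab. The optimum stacks the marked items separately at negligible cost, and can then put tall items of width $1-x^*$ beside all the others. The algorithm cannot, since a tall item placed beside its flat items meets a marked one.

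This idea fails when several items of equal height share a line, because the algorithm can then step around the marked ones. We therefore mark whole blocks of items in a recursive hierarchy of heights. In the end, almost every line has a witness line that carries the same kinds of items, all of them marked.

\paragraph{Signed sizes}
Marking lets the adversary offer sizes ``just above $s$'' and ``just below $s$'' in a strong sense. If sizes of both kinds add up to exactly 1, the optimum may combine them and the algorithm may not.

\paragraph{Dynamic rounding}
In the grid game the optimum gains a full cell per item, whereas signed sizes give it only an infinitesimal advantage. To bridge this difference we maintain approximate quantiles of the input, whose number is independent of $N$. We move them slightly, online, so that their approximate linear relations become exact. The elimination step resembles quantifier elimination for real addition \cite{FR75}. The remaining items are handled by the shifting argument of linear grouping.

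\subsection{Remainder of the paper}
Section~\ref{sec:containers} defines the linear program and turns its solution into an online algorithm. Section~\ref{sec:signed} constructs the adversary for signed sizes. Section~\ref{sec:rounding} reduces the grid game to signed sizes, and Section~\ref{sec:together} proves the two theorems.

From now on $\epsilon\le1/100$, and $1/\epsilon$ is an integer. The notation $O_\epsilon(1)$ stands for a quantity bounded in terms of $\epsilon$ alone.

\section{Container Packing}\label{sec:containers}

\subsection{LP Formulation}

\begin{definition}[Game]
A \emph{game} consists of a finite alphabet $\Sigma$ and two finite families of multisets over $\Sigma$, the \emph{online patterns} and the \emph{offline patterns}. Both families contain all singletons and are closed under taking sub-multisets. Viewing patterns as vectors, we put, for $b\in\mathbb R_{\ge0}^\Sigma$,
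\[
\LIN(b)=\min\Big\{\sum_p z_p \;:\; z\ge0,\ \sum_p z_p\,p\ge b\Big\},
\]
where $p$ ranges over the offline patterns. For a word $\sigma$ over $\Sigma$, the value $\LIN(\sigma)$ refers to its vector of letter counts.
\end{definition}

The function $\LIN$ is monotone, positively homogeneous and subadditive, and $\LIN(b)\le\norm b$. Each letter of a word stands for one round, in which divisible items of that kind and of total height 1 arrive. A strategy records how many items of each round lie on each line.

\begin{definition}[Strategy]
A \emph{profile} of a word $\sigma=\sigma_1\dots\sigma_t$ is a non-zero vector $a\in\ZZ_{\ge0}^t$ such that taking $a_i$ copies of $\sigma_i$ for every $i$ gives an online pattern. A \emph{strategy} with horizon $T$ assigns a weight $x_\sigma(a)\ge0$ to every profile $a$ of every word $\sigma$ of length $t\le T$. All other vectors have weight zero. Writing $\sigma^-$ for $\sigma$ without its last letter, we require:
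\begin{enumerate}[label=(S\arabic*)]
\item $\sum_a a_t\,x_\sigma(a)=1$;
\item $\sum_{j\ge0}x_\sigma(a',j)=x_{\sigma^-}(a')$ for every profile $a'$ of $\sigma^-$.
\end{enumerate}
The cost on $\sigma$ is $\cost(\sigma)=\sum_a x_\sigma(a)$.
\end{definition}

Condition (S1) places the new items, and (S2) keeps the old ones where they are. The two conditions imply $\sum_a a_i x_\sigma(a)=1$ for every $i$, and hence $\cost(\sigma)\le t$. An average of strategies is again a strategy.

We use the following parameters:
\begin{equation}\label{eq:param}
\begin{gathered}
k=\epsilon^{-2},\qquad L=\epsilon^{-3},\qquad D=24\cdot2^L,\\
C_D=k+1,\qquad C_{j-1}=2C_j^2\quad(1\le j\le D),\qquad C=C_0,\\
\Lambda=6kC^D,\qquad S=2^{L+2}(2C+1)^{D+1},\qquad N=\Lambda!\cdot\Lambda^S,\qquad T=2^LN .
\end{gathered}
\end{equation}
This section needs only the values of $k$ and $L$, that $k$ divides $N$, and that $T=2^LN$. The other choices serve Section~\ref{sec:rounding}.

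\begin{definition}[Grid game]
The letters of the \emph{grid game} are the integers $c$ with $N/k<c\le N$, called \emph{classes}. Class $c$ stands for the widths in $((c-1)/N,\,c/N]$. A multiset $\{c_1,\dots,c_h\}$ is an online pattern if $\sum_i c_i\le N$, and an offline pattern if $\sum_i(c_i-1)<N$.
\end{definition}

Every pattern has at most $k$ letters. Let $\rho_\epsilon$ be the least $\rho\ge1$ for which the grid game has a strategy with horizon $T$ and
\begin{equation}\label{eq:LP}
\cost(\sigma)\le\rho\LIN(\sigma)+N\qquad\text{for all words $\sigma$ of length at most $T$.}
\end{equation}
This is a finite linear program in the variables $x_\sigma(a)$ and $\rho$. It has rational coefficients, and it is feasible with $\rho=k$. Fix a rational optimal solution $x$, and let $U_0$ be a common denominator of its entries.

\subsection{Container Assignment}

An item is \emph{narrow} if its width is at most $\epsilon^2$, and \emph{wide} otherwise. Narrow items go into shelves as in \cite{BS83}. For each $i\ge0$ there is at most one open shelf of width $\epsilon$ and height $(1-\epsilon)^i$. It takes the narrow items with height in $((1-\epsilon)^{i+1},(1-\epsilon)^i]$. When such an item does not fit, the shelf is closed and a new one is opened. From the moment it is opened, a shelf is treated as a wide item.

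A wide item of width $w$ has class $c=\lceil Nw\rceil$. For each class there is at most one open \emph{container}, of width $c/N$ and height $h_B=1/\epsilon$, in which the items of that class are stacked. When an item does not fit, the container is closed and a new one is opened.

\begin{lemma}\label{lem:containers}
Let $n_c$ be the number of containers of class $c$ opened on input $I$, and let $n=(n_c)_c$. Then
\[
h_B\LIN(n)\le(1-\epsilon)^{-4}\OPTp(I)+O_\epsilon(1).
\]
\end{lemma}

\begin{proof}
At least a fraction $(1-\epsilon)^2$ of every closed shelf is filled. The open shelves have total height at most $1/\epsilon$ and thus area at most 1. Hence the instance $I'$ of wide items and shelves satisfies $\SIZE(I')\le(1-\epsilon)^{-2}\OPTp(I)+1$.

Take an optimal schedule for $I$ and delete the narrow items. Slice the shelves horizontally and add slices to the lines of the schedule as long as they fit. Put any remaining slices on new lines, $1/\epsilon$ per line. Either no new line is needed, or all lines are filled to at least $1-\epsilon$. In both cases the height is at most $(1-\epsilon)^{-3}\OPTp(I)+2$.

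An item of class $c$ is wider than $(c-1)/N$, so the classes on each line form an offline pattern. If $\beta_c$ is the total height of class $c$ in $I'$, we get $\LIN(\beta)\le(1-\epsilon)^{-3}\OPTp(I)+2$. A closed container is filled to a height above $h_B-1=(1-\epsilon)h_B$. Therefore $h_Bn_c\le\beta_c/(1-\epsilon)+h_B$, and the claim follows.
\end{proof}

\subsection{Level Assignment}

The strip is divided into \emph{levels} of height $h_B$, and each container must be given its place in a level when it is opened.

\paragraph{Runs}
Let $U$ be a multiple of $U_0$. A \emph{run with unit $U$} maintains a word $\sigma$, initially empty, and $Ux_\sigma(a)$ levels for each profile $a$. Such a level has $a_i$ slots of width $\sigma_i/N$ for each $i$, arranged from left to right. They fit because $a$ is a profile.

A new container of class $c$ takes a free slot of its class. If there is none, the run first appends $c$ to $\sigma$. By (S2) this only requires adding slots to existing levels and opening new levels. By (S1) it creates exactly $U$ slots of class $c$. If $\sigma$ already has length $T$, the run ends instead and passes the container on.

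For each class, at most one round has free slots. So if the run has received the containers $n'$, then $U\LIN(\sigma)\le\LIN(n')+NU$. We record three consequences.
\begin{enumerate}[label=(\roman*)]
\item By \eqref{eq:LP}, the run uses at most $\rho_\epsilon\LIN(n')+2\rho_\epsilon NU$ levels.
\item It never uses more than $TU$ levels.
\item When it ends, it has received at least $(T-N)U\ge TU/2$ containers.
\end{enumerate}

\paragraph{Staggered restarts}
A run is wasteful just after it has started. We therefore keep $L$ \emph{tracks} that restart at different times. The containers of each class are dealt to the tracks cyclically. Track $\ell\in\{1,\dots,L\}$ performs consecutive runs with the units $2^\ell U_0,\ 2^{\ell+L}U_0,\ 2^{\ell+2L}U_0,\dots$.

\begin{lemma}\label{lem:levels}
The tracks use at most $(1+16\epsilon)\rho_\epsilon\LIN(n)+O_\epsilon(1)$ levels in total.
\end{lemma}

\begin{proof}
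A track receives at most $n_c/L+1$ containers of class $c$. It thus receives at most $m=\norm n/L+N$ containers, and their $\LIN$-value is at most $\LIN(n)/L+N$.

Let $U_\ell$ be the current unit of track $\ell$. By (ii), its finished runs use at most $2T\,2^{-L}U_\ell=2NU_\ell$ levels. With (i), the whole track uses at most
\[
\rho_\epsilon\big(\LIN(n)/L+N\big)+4\rho_\epsilon NU_\ell
\]
levels. If the current run is not the first, (iii) applied to its predecessor gives $NU_\ell/2\le m$. Hence $U_\ell\le2^LU_0+2m/N$ in all cases.

The numbers $U_\ell/U_0$ are distinct powers of two, so $\sum_\ell U_\ell\le2\max_\ell U_\ell$. Summing over the tracks gives at most $\rho_\epsilon\LIN(n)+16\rho_\epsilon m+O_\epsilon(1)$ levels. Finally, $\norm n\le k\LIN(n)$ yields $m\le\epsilon\LIN(n)+N$.
\end{proof}

\subsection{Approximation Guarantee}

Call the resulting algorithm $A_\epsilon$. It never moves an item. For fixed $\epsilon$ it runs in polynomial time, since all units are at most linear in the number of items. As $(1+16\epsilon)(1-\epsilon)^{-4}\le1+21\epsilon$, Lemmas~\ref{lem:containers} and~\ref{lem:levels} give the following.

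\begin{theorem}\label{thm:upper}
For every instance $I$, it holds that $A_\epsilon(I)\le(1+21\epsilon)\rho_\epsilon\OPTp(I)+O_\epsilon(1)$.
\end{theorem}

\section{Lower Bound for Signed Sizes}\label{sec:signed}

\begin{definition}[Signed game]
A \emph{signed size} is a pair $(s,+)$ with rational $s\in(0,1)$, or a pair $(s,-)$ with rational $s\in(0,1]$. The alphabet of a \emph{signed game} is a finite set of signed sizes. A multiset whose sizes sum to less than 1 is both an online and an offline pattern. If the sum exceeds 1, it is neither. If the sum equals 1, the multiset is called \emph{tight}. A tight multiset is an online pattern if all its signs are $-$, and an offline pattern if at least one of its signs is $-$.
\end{definition}

The goal of this section is to show that every online algorithm has to play the signed game.

\begin{theorem}\label{thm:signed}
Let $A$ be an online algorithm that produces schedules and satisfies \eqref{eq:comp}. For every signed game, every horizon $T$ and every $\delta>0$, there is a strategy with $\cost(\sigma)\le\rho\LIN(\sigma)+\delta$ for all words $\sigma$ of length at most $T$.
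\end{theorem}

\subsection{Batches}

Fix positive integers $K$ and $Y$. In this subsection we assume that $A$ places all items within the vertical range $[0,Y)$, with at most $K$ items on any line. Every item gets a real \emph{label}. The labels will determine the widths later, and the widths play no role for now.

A \emph{mesh} is a number $2^{-i}$ with integer $i\ge0$. For a mesh $g$, let $[y]_g$ be the interval $[jg,(j+1)g)$, $j\in\ZZ$, that contains $y$. We call these intervals the \emph{$g$-slabs}. An item \emph{covers} a point or a slab if its vertical interval contains it. For a set $B$ of placed items, some of them marked, define
\begin{align*}
n_B(y)&=\text{the number of items of $B$ that cover $y$},\\
n_B^\gamma(y)&=\text{the number of marked items of $B$ that cover $[y]_\gamma$}.
\end{align*}
The second number does not decrease if the mesh $\gamma$ is reduced or more items are marked. The \emph{$\gamma$-fringe} of $B$ is the union of the $\gamma$-slabs that contain an endpoint of an item of $B$. It has measure at most $2\gamma|B|$. For $y$ outside the fringe, each item of $B$ that covers $y$ also covers $[y]_\gamma$.

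A \emph{$q$-coloring} is a map from $[0,Y)$ to a set of at most $q$ colors. Colorings will describe what has been placed earlier.

\begin{lemma}[Batch of order $j$]\label{lem:batch}
For all integers $j,q\ge1$, rationals $m,\delta>0$, and every mesh $g$, there are a mesh $\gamma\le g$ and an adversary with the following behavior.

It is given a $q$-coloring $\chi$ and an open interval $J$. It presents a set $B$ of items of total height $m$, whose number and heights depend only on the parameters. It then returns a marking of $B$, an exceptional set $E\subseteq[0,Y)$, and a non-empty open interval $J'\subseteq J$, such that:
\begin{enumerate}[label=(B\arabic*)]
\item All labels lie in $J$. Marked items have labels at least $\sup J'$, and unmarked items have labels at most $\inf J'$. Each label, and also $J'$, is determined by $J$ and by the outcomes of a bounded number of earlier yes/no decisions.
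\item The marked items have total height at most $\delta$, and $E$ has measure at most $\delta$.
\item For every $y\in[0,Y)\setminus E$ there is a \emph{witness} $y'\in[y]_g$ with $\chi(y')=\chi(y)$ and $n_B^\gamma(y')\ge\min\{j,n_B(y)\}$.
\end{enumerate}
\end{lemma}

We call $\delta$ the \emph{error} of the batch. A batch can also be run \emph{mirrored}, that is, with the order of the labels reversed. The proof of Lemma~\ref{lem:batch} is an induction on $j$. It rests on the fact that consecutive batches have common witnesses, provided that the later ones are much coarser.

\begin{lemma}[Sequence of batches]\label{lem:sequence}
Suppose that Lemma~\ref{lem:batch} holds for $j$. For all $n,q,m,\delta,g$ there is a mesh $\gamma\le g$ with the following property.

Given a $q$-coloring $\chi$, the adversary can present batches $B_1,\dots,B_n$ of order $j$, each of total height $m$ and error $\delta$, with exceptional sets $E_1,\dots,E_n$. The number and heights of the items depend only on the parameters. The label interval of each batch, and whether it is mirrored, may be chosen when the batch starts. For every $t\le n$ and every $y\in[0,Y)\setminus(E_1\cup\dots\cup E_t)$ there is $y'\in[y]_g$ with $\chi(y')=\chi(y)$ and
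\[
n_{B_i}^\gamma(y')\ge\min\{j,n_{B_i}(y)\}\qquad\text{for all } i\le t .
\]
\end{lemma}

\begin{proof}
Put $q_i=q(2K+2)^{i-1}$. We choose the meshes backwards. Let $g_n=g$. For $i=n,\dots,1$, let $\gamma_i$ be the mesh that Lemma~\ref{lem:batch} provides for $j,q_i,m,\delta,g_i$, and let $g_{i-1}=\gamma_i$. Set $\gamma=\gamma_1$, the smallest of these meshes.

Batch $B_i$ is run with these parameters and with a $q_i$-coloring $\chi_i$. Here $\chi_1=\chi$, and $\chi_{i+1}(y)$ records $\chi_i(y)$, the number $n_{B_i}(y)$, and whether $y\in E_i$.

We prove the claim by induction on $t$, in the stronger form $y'\in[y]_{g_t}$. For $t=0$ take $y'=y$. For $t\ge1$, let $y''\in[y]_{g_t}$ be a witness of $y$ for $B_t$. Since $\chi_t(y'')=\chi_t(y)$, the point $y''$ lies outside $E_1\cup\dots\cup E_{t-1}$. It also agrees with $y$ in $\chi$ and in $n_{B_1},\dots,n_{B_{t-1}}$.

Applied to $y''$, the induction hypothesis gives a point $y'\in[y'']_{g_{t-1}}$ that has the right color and serves $B_1,\dots,B_{t-1}$. As $g_{t-1}=\gamma_t$, the points $y'$ and $y''$ lie in the same $\gamma_t$-slab. Hence $y'\in[y]_{g_t}$ and
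\[
n_{B_t}^{\gamma}(y')\ge n_{B_t}^{\gamma_t}(y'')\ge\min\{j,n_{B_t}(y)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
The adversary maintains a current interval, which is initially $J$ and is returned as $J'$ at the end.

\emph{Order 1.}
Choose $n$ with $m/n\le\min\{1,\delta g/(qY)\}$, and a mesh $\gamma\le g$ with $2\gamma n\le\delta$. Present $n$ items of height $m/n$, each labeled with the midpoint of the current interval.

A \emph{key} is a pair of a $g$-slab and a color. An item \emph{hits} a key if it covers $[y]_\gamma$ for some point $y$ of that slab and that color. After an item has been placed, mark it if it hits a key that no earlier item of the batch has hit. If it is marked, continue with the lower half of the current interval, and otherwise with the upper half. This gives (B1).

There are at most $qY/g$ keys, so the marked items have total height at most $\delta$. Let $E$ be the $\gamma$-fringe. Then (B2) holds.

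For (B3), let $y\notin E$. If $n_B(y)=0$, take $y'=y$. Otherwise some item hits the key $([y]_g,\chi(y))$. The first such item is marked and provides the witness.

\emph{From order $j$ to order $j+1$.}
Choose $n$ with $m/n\le\delta g/(2qKY)$. By Lemma~\ref{lem:sequence}, present batches $B_1,\dots,B_n$ of order $j$, each of total height $m/n$ and error $\delta/(2n)$. Let $B$ be their union. Its size is known in advance. So we can fix a mesh $\gamma$, at most the one from Lemma~\ref{lem:sequence}, with $2\gamma|B|\le\delta/2$.

A key is now a triple of a $g$-slab, a color, and a number $r\in\{1,\dots,K\}$. Batch $B_i$ hits this key if exactly $r$ of its items cover $[y]_\gamma$ for some point $y$ of that slab and that color.

Each $B_i$ is given the upper half of the current interval. If it hits a key that no earlier $B_{i'}$ has hit, we mark \emph{all} its items and continue with the lower half of the current interval. Otherwise we keep its own marking and continue with the interval that it returned. In both cases the marked labels so far lie above the new interval and the unmarked ones below it. This gives (B1).

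At most $qKY/g$ batches are marked completely, and their total height is at most $\delta/2$. The other marked items contribute at most $\delta/2$. Let $E$ be the union of $E_1,\dots,E_n$ and the $\gamma$-fringe of $B$. Then (B2) holds.

For (B3), let $y\notin E$. As before we may assume $n_B(y)\ge1$. Suppose first that all items of $B$ covering $y$ belong to the same $B_i$. Then $B_i$ hits the key $([y]_g,\chi(y),n_B(y))$. The first batch to hit this key is completely marked, so it provides a witness with $n_B^\gamma(y')\ge n_B(y)$.

Otherwise at least two of the numbers $n_{B_i}(y)$ are positive. The common witness from Lemma~\ref{lem:sequence} then satisfies
\[
n_B^\gamma(y')\ge\sum_i\min\{j,n_{B_i}(y)\}\ge\min\{j+1,n_B(y)\}.\qedhere
\]
\end{proof}

\subsection{Extracting a Strategy}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $\Sigma$ be the alphabet, $s_0$ its least size, and $K=\lceil2/s_0\rceil$. Every pattern has at most $K$ letters. Let $m$ be a large integer and $Y=\lceil\rho mT+\kappa\rceil$.

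\emph{The instances.}
Apply Lemma~\ref{lem:sequence} with order $K$, with $n=T$, with total height $m$ per batch, and with $q=\delta=g=1$ in the notation of that lemma. For a word $\sigma$, round $i$ presents batch $B_i$, mirrored if the sign of $\sigma_i$ is $-$. The first batch receives the interval $(0,1)$. Each later batch receives the interval returned by its predecessor.

By (B1), over all words and all outcomes of the decisions, only finitely many labels can occur. Let $M$ be their number, and rank them $1,\dots,M$ in increasing order. If $\sigma_i=(s,\pm)$, an item of $B_i$ whose label has rank $u$ gets the width
\[
s\pm\lambda K^u .
\]
Here $\lambda>0$ is a rational so small that $\eta=\lambda K^{M+1}$ satisfies three conditions:
\begin{itemize}
\item $\eta\le s_0/2$;
\item $s+\eta\le1$ for all $(s,+)\in\Sigma$;
\item $K\eta$ is less than the distance from 1 of the total size of any non-tight multiset of at most $K$ letters.
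\end{itemize}
All widths lie in $[s_0/2,1]$, so a line meets at most $K$ items. The total height of the items is at most $mT$, so by \eqref{eq:comp} they are placed within $[0,Y)$. The assumptions of the previous subsection are therefore met. The items of the first $i$ rounds and their placement depend only on $\sigma_1\dots\sigma_i$.

Fix a word $\sigma$ of length $t$, and let $I$ be the resulting instance. The label intervals are nested. By (B1), the last one separates the labels used so far into those of rank at most $u$ and those of rank at least $u+1$, for some $u\in\{0,\dots,M\}$. This gives the following bounds on the widths.
\begin{center}
\begin{tabular}{lll}
\toprule
letter & marked item & unmarked item\\
\midrule
$(s,+)$ & at least $s+\lambda K^{u+1}$ & at most $s+\lambda K^{u}$\\
$(s,-)$ & at least $s-\lambda K^{u}$ & at most $s-\lambda K^{u+1}$\\
\bottomrule
\end{tabular}
\end{center}

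\emph{The algorithm uses online patterns.}
Let $E=E_1\cup\dots\cup E_t$, a set of measure at most $T$. For $y\in[0,Y)\setminus E$, consider the multiset with $n_{B_i}(y)$ copies of $\sigma_i$ for each $i$. Since the batches have order $K$, some line $y'$ carries at least $n_{B_i}(y)$ marked items of $B_i$ for every $i$. So marked items representing this multiset have total width at most 1.

By the choice of $\lambda$, the total size of the multiset is then at most 1. If the multiset were tight and contained a sign $+$, the marked items would have total width at least $1+\lambda(K^{u+1}-(K-1)K^u)>1$. Hence it is an online pattern.

\emph{The optimum may use offline patterns.}
Round each unmarked item up to the width in the last column of the table. With these widths every offline pattern fits into the strip. For a non-tight pattern this follows from the choice of $\lambda$. A tight one contains a sign $-$, so its width is at most $1+\lambda((K-1)K^u-K^{u+1})<1$.

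Take an optimal solution $z$ for $\LIN(\sigma)$ that uses at most $|\Sigma|$ patterns. For each of them, open a block of height $mz_p+1$ with one column per letter of $p$. Filling each column greedily to a height of at least $mz_p$, as long as items remain, places all unmarked items. Stack the marked items on top. By (B2),
\[
\OPT(I)\le m\LIN(\sigma)+|\Sigma|+T .
\]

\emph{The strategy.}
Let $a_i(y)=n_{B_i}(y)$ if the items of the first $i$ rounds on line $y$ form an online pattern, and let $a_i(y)=0$ otherwise. Give each profile $a$ the weight $\frac1m|\{y:a(y)=a\}|$. For each $i$, add
\[
\frac1m\int\big(n_{B_i}(y)-a_i(y)\big)\,dy
\]
to the weight of the $i$-th unit vector. Condition (S1) holds because $B_t$ has total height $m$. Condition (S2) holds because $a_i(y)$ does not depend on the rounds after $i$.

Outside $E$ we have $a_i(y)=n_{B_i}(y)$ for all $i$, so the added weights sum to at most $KT/m$. Therefore
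\[
\cost(\sigma)\le\frac{A(I)+KT}{m}\le\rho\LIN(\sigma)+\frac{\rho(|\Sigma|+T)+\kappa+KT}{m}.
\]
The last term is at most $\delta$ for large $m$.
\end{proof}

\section{Dynamic Rounding}\label{sec:rounding}

We now translate words of classes, letter by letter, into words of signed sizes. The parameters are those of \eqref{eq:param}, and $\sigma$ denotes a word of classes of length at most $T$. The aim is the following theorem.

\begin{theorem}\label{thm:lower}
If an online algorithm produces schedules and satisfies \eqref{eq:comp} with $1\le\rho\le2$, then $\rho_\epsilon\le\rho$.
\end{theorem}

\subsection{Pivots and Radii}

Let $G=N/24$. While reading $\sigma$ we create a list of classes $z_1,z_2,\dots$, called \emph{pivots}. A \emph{gap} is a maximal set of consecutive classes that contains no pivot. Its \emph{load} is the number of letters read so far that lie in it. When a letter raises the load of a gap to $2G$, the $G$-th smallest letter in this gap becomes a new pivot.

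\begin{lemma}\label{lem:pivots}
After each letter has been processed, all loads are below $2G$. At most $D$ pivots are created.
\end{lemma}

\begin{proof}
The gaps that result from a split have load at most $G$. The sum of $\max\{0,\text{load}-G\}$ over all gaps starts at 0. It grows by at most 1 per letter and drops by $G$ with each split. So there are at most $T/G=D$ splits.
\end{proof}

Put $z_0=N$. For an integer vector $v=(v_0,\dots,v_j)$, write $v\cdot z=\sum_iv_iz_i$. The $S$ numbers $1,\Lambda,\dots,\Lambda^{S-1}$ are called \emph{radii}. A radius $r$ is \emph{good} for $\sigma$ if, for the pivots created by $\sigma$, no integer vector $v$ satisfies
\[
\norm v\le C\qquad\text{and}\qquad r<|v\cdot z|\le\Lambda r .
\]
A radius that is good for $\sigma$ is good for every prefix of $\sigma$. The pivots do not depend on $r$, and the intervals $(r,\Lambda r]$ are disjoint. Each vector thus spoils at most one radius, which gives:
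\begin{equation}\label{eq:bad}
\text{at most $(2C+1)^{D+1}=2^{-L-2}S$ radii are not good for $\sigma$.}
\end{equation}
In the next two subsections $r$ is good for $\sigma$. We set $e=2C^Dr$, so that $\Lambda r=3ke$. Note also that $N>k(k+1)e$.

\subsection{Invariant Properties}

To each $z_j$ we assign a linear form $f_j$ with rational coefficients in formal variables $X_0,X_1,\dots$. Let $f_0=X_0$. When the pivot $z_j$ is created, we look for a vector $v\in\ZZ^{j+1}$ with
\[
v_j\ne0,\qquad\norm v\le C_j,\qquad|v\cdot z|\le r .
\]
If there is one, we take the lexicographically first and define $f_j$ by the equation $\sum_{i\le j}v_if_i=0$. Otherwise we set $f_j=X_j$. Let $\tau_j$ be the value of $f_j$ when $X_i=z_i$ for all $i$.

\begin{lemma}\label{lem:inv}
The following properties hold for every $j$.
\begin{enumerate}[label=($\mathcal I$\arabic*)]
\item If $v'\in\ZZ^{j+1}$ satisfies $\norm{v'}\le C_j$ and $|v'\cdot z|\le r$, then $\sum_{i\le j}v'_if_i=0$.
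\item $|\tau_j-z_j|\le C^jr$.
\item The coefficients of $f_0,\dots,f_j$ have a common denominator of at most $C^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ holds because $N>r$.

For ($\mathcal I$1), the induction hypothesis applies directly if $v'_j=0$. Otherwise $f_j$ was defined by some vector $v$. The vector $v''=v_jv'-v'_jv$ has $v''_j=0$ and satisfies
\[
\norm{v''}\le2C_j^2=C_{j-1},\qquad|v''\cdot z|\le2Cr\le\Lambda r .
\]
Since $r$ is good, in fact $|v''\cdot z|\le r$. The induction hypothesis gives $\sum_iv''_if_i=0$. Together with $\sum_iv_if_i=0$ and $v_j\ne0$, this yields $\sum_iv'_if_i=0$.

The other two properties are inherited if $f_j=X_j$. Otherwise
\[
v_j(\tau_j-z_j)=-v\cdot z-\sum_{i<j}v_i(\tau_i-z_i),
\]
so $|\tau_j-z_j|\le r+C\max_{i<j}|\tau_i-z_i|$. Starting from $\tau_0=z_0$, we obtain $|\tau_j-z_j|\le r(1+C+\dots+C^{j-1})\le C^jr$. The common denominator grows by a factor of at most $|v_j|\le C$.
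\end{proof}

A form is \emph{rigid} if it is a multiple of $X_0$, and \emph{flexible} otherwise. If $f_j$ is rigid, then $\tau_j$ is an integer by ($\mathcal I$3), because every positive integer up to $C^D$ divides $N$. The \emph{sign} of a flexible form is the sign of the coefficient of the first of the variables $X_1,X_2,\dots$ that occurs in it.

\subsection{Rounding Maintains Patterns}

When a letter $c$ is read, we first update the pivots. We then give the letter a \emph{value} and a sign, which never change afterwards.
\begin{itemize}
\item The letter is \emph{near} if $|c-z_j|\le r$ for some current pivot $z_j$. Take the first such pivot. The value of the letter is $\tau_j$. If $f_j$ is flexible, the letter gets the sign of $f_j$. If $f_j$ is rigid, the sign is $-$ for $c\le\tau_j$ and $+$ for $c>\tau_j$.
\item Otherwise the letter is \emph{far}. Its value is $\min\{N,c+ke\}$, and its sign is $-$.
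\end{itemize}
Dividing the values by $N$ gives a word $\pi_r(\sigma)$, and $\pi_r(\sigma^-)$ is a prefix of it.

By ($\mathcal I$2), the value of a near letter differs from its class by at most $e$. All values therefore exceed $N/k-e>0$, and any $k+1$ of them sum to more than $N$. The letters of $\pi_r(\sigma)$ are valid signed sizes. This is clear for far letters. For a near letter with $N-z_j\le r$, property ($\mathcal I$1) gives $f_j=X_0$, so the value is $N$ and the sign is $-$. For any other near letter, $N-z_j>\Lambda r$ and hence $\tau_j<N$.

\begin{lemma}\label{lem:near}
Consider a multiset of at most $k$ near letters of $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item If their signed sizes form an online pattern, then so do their classes.
\item If their classes form an offline pattern, then so do their signed sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_h$ be the classes and $z_{j_1},\dots,z_{j_h}$ their pivots. Write $\sum_iz_{j_i}-N=v\cdot z$ with $\norm v\le k+1=C_D$. Both $\sum_ic_i-N$ and $\sum_i\tau_{j_i}-N$ differ from $v\cdot z$ by at most $ke$. Since $r$ is good, there are three cases.

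If $v\cdot z<-3ke$, both sums are below $N$, and both conclusions hold. If $v\cdot z>3ke$, both sums exceed $N+k$, and neither hypothesis holds.

In the remaining case $|v\cdot z|\le r$. Then ($\mathcal I$1) gives $\sum_if_{j_i}=X_0$, so the signed sizes are tight.

Suppose that one of the forms is flexible. Let $X_l$ be the first of $X_1,X_2,\dots$ that occurs in any of them. Its coefficients sum to zero, so both signs occur among the letters. The signed sizes then form an offline pattern but not an online pattern, and (a) and (b) hold.

Suppose instead that all forms are rigid, so that all values are integers. If all signs are $-$, then $\sum_ic_i\le\sum_i\tau_{j_i}=N$, which proves (a). If all signs are $+$, then $\sum_i(c_i-1)\ge\sum_i\tau_{j_i}=N$, which proves (b) by contraposition.
\end{proof}

\begin{lemma}\label{lem:profiles}
Every profile of $\pi_r(\sigma)$ is a profile of $\sigma$.
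\end{lemma}

\begin{proof}
The values in such a profile sum to at most $N$, so it has at most $k$ letters. If all of them are near, Lemma~\ref{lem:near}(a) applies. A single letter is always an online pattern. In the remaining case there is a far letter of value less than $N$, and its value exceeds its class by $ke$. The class of each other letter exceeds its value by at most $e$. So the classes sum to at most $N$.
\end{proof}

\begin{lemma}\label{lem:offline}
It holds that $\LIN(\pi_r(\sigma))\le\LIN(\sigma)+6G$.
\end{lemma}

\begin{proof}
We first show that any window of $\Lambda r$ consecutive classes contains at most $6G$ far letters. Consider the pivots at the end of $\sigma$. If the window contains none, it lies within one gap and Lemma~\ref{lem:pivots} applies. Otherwise let $z'$ and $z''$ be its smallest and largest pivot. As $r$ is good, $z''-z'\le r$. The parts of the window below $z'$ and above $z''$ each lie within one gap, and so each contain fewer than $2G$ letters.

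A letter in $[z',z'']$ is within distance $r$ of every pivot in this interval. It can thus be far only if no such pivot existed at its time. When the last of these far letters was processed, all of them lay in a single gap. So there are fewer than $2G$ of them.

Now sort the far letters by class, as $c_{(1)}\le c_{(2)}\le\dots$. The bound on windows gives
\[
c_{(i)}\le c_{(i+6G)}-3ke .
\]
View an optimal solution for $\LIN(\sigma)$ as a stack of lines in which each letter of $\sigma$ occupies slots of total height 1. Leave the near letters where they are, and remove the far ones. Put the $i$-th far letter into the former slots of the $(i+6G)$-th. The at most $6G$ far letters that remain go on lines of their own, which adds at most $6G$ to the height.

An old line that now carries only near letters is an offline pattern of signed sizes by Lemma~\ref{lem:near}(b). Consider an old line that carries a far letter. Its classes originally summed to less than $N+k$. The value of a far letter is at least $2ke$ below the class that occupied its slot, and the value of a near letter is at most $e$ above its class. The values thus sum to less than $N+k+ke-2ke\le N$. So this line is an offline pattern as well.
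\end{proof}

\subsection{Averaging over the Radii}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Sigma$ be the finite set of all signed sizes that occur in some word $\pi_r(\sigma)$, where $r$ is good for $\sigma$. Theorem~\ref{thm:signed} gives a strategy $x'$ for the signed game on $\Sigma$, with horizon $T$ and $\delta=N/4$.

For each radius $r$ we define a strategy $x^r$ for the grid game. If $r$ is good for $\sigma$, let $x^r_\sigma=x'_{\pi_r(\sigma)}$. By Lemma~\ref{lem:profiles}, this puts weight only on profiles of $\sigma$. If $r$ is not good for $\sigma$, extend the profiles of $x^r_{\sigma^-}$ by a zero and give the last unit vector weight 1. Goodness is inherited by prefixes, so (S1) and (S2) hold in both cases.

If $r$ is good for $\sigma$, then by Lemma~\ref{lem:offline} and $\rho\le2$ the cost of $x^r$ on $\sigma$ is at most
\[
\rho\big(\LIN(\sigma)+6G\big)+N/4\le\rho\LIN(\sigma)+3N/4 .
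\]
Otherwise it is at most $T$. By \eqref{eq:bad}, the average of the $S$ strategies $x^r$ has cost at most
\[
\rho\LIN(\sigma)+3N/4+2^{-L-2}T=\rho\LIN(\sigma)+N
\]
on every word $\sigma$. It therefore satisfies \eqref{eq:LP}.
\end{proof}

\section{Putting It Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:par}]
The shelf algorithms of \cite{BS83} include one with asymptotic ratio below 2. So Theorem~\ref{thm:lower} gives $\rho_\epsilon\le2$.

Now take any online algorithm for strip packing or for parallel jobs, and any $\rho$ larger than its asymptotic ratio. The algorithm produces schedules and satisfies \eqref{eq:comp}. If $\rho\le2$, Theorem~\ref{thm:lower} shows $\rho_\epsilon\le\rho$. If $\rho>2$, the same inequality follows from $\rho_\epsilon\le2$. Hence $\rho_\epsilon$ is a lower bound on both $\rho^*$ and $\rho^*_{\mathrm{par}}$.

Conversely, $A_\epsilon$ produces packings, and Theorem~\ref{thm:upper} compares it with $\OPTp\le\OPT$. Its asymptotic ratio in either problem is thus at most $(1+21\epsilon)\rho_\epsilon\le\rho_\epsilon+42\epsilon$. We conclude that
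\[
\rho^*,\ \rho^*_{\mathrm{par}}\in[\rho_\epsilon,\ \rho_\epsilon+42\epsilon].
\]
Letting $\epsilon$ tend to 0 proves Theorem~\ref{thm:par}. The number $\rho_\epsilon$ and the algorithm $A_\epsilon$ are obtained from $\epsilon$ by solving finitely many linear programs. Choosing $42\epsilon$ below the desired error proves Theorem~\ref{thm:main}.
\end{proof}

\end{document}
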